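\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{Z}_{\geq 0}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\topGro}{\widehat{\fG}}
\newcommand{\topLas}{\widehat{\fL}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
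\newcommand{\opi}{\overline{\pi}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\Row}{\mathsf{Row}}
\newcommand{\snow}{\mathsf{snow}}
\newcommand{\dark}{\mathsf{dark}}
\newcommand{\rajcode}{\mathsf{rajcode}}
\newcommand{\raj}{\mathsf{raj}}
\newcommand{\rookcode}{\mathsf{rookcode}}
\newcommand{\asc}{\mathsf{asc}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\mdeg}{\mathsf{mdeg}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\rank}{rank}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\definition}[1]{{\color{darkred}\emph{#1}}}

\title[Supports and top-degree components]{Supports and top-degree components of Grothendieck and Lascoux polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Grothendieck polynomials, Lascoux polynomials, Castelnuovo--Mumford polynomials, Newton polytopes, Bott--Samelson varieties}
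\subjclass[2020]{Primary 05E05; Secondary 14M15}

\begin{document}

\begin{abstract}
Pan and Yu found the leading monomial of the top-degree component of a Lascoux polynomial, in parallel with a theorem of Pechenik, Speyer and Weigandt on Grothendieck polynomials. We determine all monomials of both families, and more generally of the polynomial $\fG_D$ of any \%-avoiding diagram $D$. Multiply a generic upper triangular matrix by a generic matrix supported on $D$. The Jacobian ranks of sets of rows of this product give the inequalities that define the support of $\fG_D$. We obtain the leading monomial in every degree for every monomial order, and a randomized polynomial-time test for the support. We identify the top-degree component with a multiple of a multidegree and decide exactly when its leading coefficient is $1$. Then we show that the support problem for Grothendieck polynomials contains the positivity problem for Littlewood--Richardson coefficients.
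\end{abstract}

\maketitle

\section{Introduction}\label{S: Intro}

The Grothendieck polynomials $\fG_w$ of Lascoux and Sch\"utzenberger~\cite{LS} represent Schubert varieties in $K$-theory. The Lascoux polynomials $\fL_\alpha$ obey a similar recursion~\cite{Las}. Their lowest-degree components are the Schubert and key polynomials, whose supports were found by Fink, M\'esz\'aros and St.~Dizier~\cite{FMS}. At the other end are the top-degree components $\topGro_w$ and $\topLas_\alpha$. Pechenik, Speyer and Weigandt~\cite{PSW} studied the first family. Pan and Yu~\cite{PY} studied the second, and expressed both answers through a statistic $\rajcode(\cdot)$ evaluated on the Rothe diagram $RD(w)$ or the key diagram $D(\alpha)$.

\begin{thm}[\cite{PSW,PY}]\label{T: known}
Use the tail lexicographic order.
\begin{enumerate}
\item[(A)] The leading monomials of $\topGro_w$ and $\topLas_\alpha$ are $x^{\rajcode(RD(w))}$ and $x^{\rajcode(D(\alpha))}$.
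\item[(B)] Within either family, two polynomials are proportional exactly when their rajcodes agree.
\item[(C)] The leading coefficient is $1$ if $w$ is inverse fireworks, or if $\alpha$ is snowy (its positive entries are distinct). In either family, each rajcode comes from exactly one such index.
\end{enumerate}
\end{thm}

Part (A) describes one monomial, and several papers have gone further. Dreyer, M\'esz\'aros and St.~Dizier~\cite{DMS} found the leading monomial of each homogeneous component of $\fG_w$ for orders with $x_1<x_2<\cdots$. Yu~\cite{Yu} showed that $\topLas_\alpha$ is, up to a scalar, a reversed Schubert polynomial, and deduced its support. The support of $\fG_w$ or $\topGro_w$ has been described for vexillary permutations~\cite{HMSS}, for fireworks permutations~\cite{CS}, and for further families by Hafner~\cite{Haf}. Recently Nguyen-Dang and Wang~\cite{NW} proved that the support of every $\fG_w$ and $\fL_\alpha$ is the set of lattice points of a generalized polymatroid. Cid-Ruiz~\cite{Cid} extended this to double Grothendieck polynomials. For general $w$, it remains to say which polytope occurs. The Newton polytope of $\topGro_w$ need not be a Schubitope~\cite{HMSS}, so the answer for Schubert polynomials does not carry over.

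We determine this polytope for every $w$. We work with the polynomial $\fG_D$ that M\'esz\'aros, Setiabrata and St.~Dizier~\cite{MSS} attach to a \%-avoiding diagram $D\subseteq[n]\times[m]$ (see \S\ref{S: Background}). It equals $\fG_w$ when $D=RD(w)$ and $\fL_\alpha$ when $D=D(\alpha)$.

Let $U=(u_{tr})$ be the $n\times n$ upper triangular matrix of indeterminates. Let $M_D=(b_{rc})$ have indeterminates in the cells of $D$ and zeros elsewhere. The entries of $UM_D$ are
\begin{equation}\label{EQ: y}
y_{tc}=\sum_{r\geq t,\ (r,c)\in D}u_{tr}\,b_{rc}.
\end{equation}
For $S\subseteq[n]$, take the Jacobian matrix of the entries $y_{tc}$ with $t\in S$. Let $\rho_D(S)$ be its rank, and let $\theta_D(S)$ be its rank when we differentiate only in the variables $b_{rc}$. Let $Y_D\subseteq\CC^{n\times m}$ be the closure of the set of values of $UM_D$. Write $\gamma(S)=\sum_{t\in S}\gamma_t$. In \S\ref{S: rank} we define a weak composition $\rookcode(D)$ by placing rooks, and show that it equals $\rajcode(D)$ on Rothe and key diagrams. Finally, let $\asc(D)$ count the pairs $r<r'$ such that row $r'$ of $D$ is not contained in row $r$, and put
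\[
\gap(D):=|D|+\asc(D)-|\rookcode(D)|.
\]

\begin{thm}\label{T: main}
Let $D\subseteq[n]\times[m]$ be a \%-avoiding diagram.
\begin{enumerate}
\item[(a)] The coefficients of $\fG_D$ are non-negative. For $\gamma\in\NN^n$ and $j\geq0$, the monomial $x^\gamma\beta^j$ appears in $\fG_D$ if and only if $|\gamma|=|D|+j$ and
\[
\gamma(S)\ \leq\ \rho^j_D(S):=\min\{\rho_D(S),\ \theta_D(S)+j\}\qquad\text{for all }S\subseteq[n].
\]
\item[(b)] The top-degree component $\topGro_D$ is a positive integer $c_D$ times the multidegree of $Y_D$. Its leading term in the tail lexicographic order is $c_D\,x^{\rookcode(D)}$.
\item[(c)] We have $c_D\geq 1+\gap(D)\geq1$. Moreover, $c_D=1$ if and only if $\gap(D)=0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{C: main}
Let $D$ be as above. The $\beta$-degree of $\fG_D$ is $\ex(D):=\rho_D([n])-|D|$.
\begin{enumerate}
\item[(i)] Take $0\leq j\leq\ex(D)$ and any monomial order, say with $x_{t_1}>\cdots>x_{t_n}$. In the leading monomial of $[\beta^j]\fG_D$, the exponent of $x_{t_i}$ is
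$\rho_D^j(\{t_1,\dots,t_i\})-\rho_D^j(\{t_1,\dots,t_{i-1}\})$.
\item[(ii)] The vectors $(\ex(D)-j,\gamma)$, for $x^\gamma\beta^j$ in $\fG_D$, are the bases of a polymatroid.
\item[(iii)] Whether a given monomial appears in $\fG_D$ can be decided in randomized polynomial time with one-sided error.
\end{enumerate}
\end{cor}

For key diagrams, Theorem~\ref{T: main}(a) can also be assembled from~\cite{NW} and~\cite{Yu}, and (b) follows from~\cite{PY,Yu}. For key and Rothe diagrams, Corollary~\ref{C: main}(ii) is due to~\cite{NW}. To our knowledge, the following are new: the inequalities and the multidegree for general Rothe diagrams, the criterion (c) in both families, and even the non-negativity for general $D$. Our proof uses neither~\cite{NW} nor Theorem~\ref{T: known}.

The function $\theta_D$ has a simple combinatorial rule~\cite{FMS}, and one would like such a rule for $\rho_D$. We have one for the sets $S=\{t,\dots,n\}$, but not in general. Our second theorem shows that a general rule must also solve Horn's problem.

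\begin{thm}\label{T: Horn}
Let $\sigma_1,\dots,\sigma_p$ be Schubert classes of the Grassmannian $\Gr(d,d+e)$. There are explicit integers $k,N$ and an explicit permutation $w$ on $O(p(d+e))$ letters such that the following are equivalent.
\begin{enumerate}
\item The product $\sigma_1\cdots\sigma_p$ is non-zero.
\item The monomial $(x_1\cdots x_k)^N$ appears in $\fG_w$, with some power of $\beta$.
\item The monomial $(x_1\cdots x_k)^N$ divides the leading monomial of $\topGro_w$ for orders with $x_1>x_2>\cdots$.
\end{enumerate}
\end{thm}

We prove Theorem~\ref{T: main} by writing each coefficient of $\fG_D$ as the dimension of a space of sections. The link between \%-avoiding diagrams and Bott--Samelson varieties is due to Magyar~\cite{Mag}. Proving positivity in $K$-theory by a vanishing theorem goes back to Brion~\cite{Bri}. Anderson, Griffeth and Miller~\cite{AGM} did so in families over products of projective spaces, and Cid-Ruiz~\cite{Cid} used vanishing to control supports. Nguyen-Dang and Wang~\cite{NW} also invert the variables and use a Bott--Samelson family. They compute Chern classes for a special reduced word, while we compute Euler characteristics for the word supplied by the diagram.

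Here is the plan of the paper. In \S\ref{S: Background}, we fix notation and recall the polynomials $\fG_D$. In \S\ref{S: rank}, we study $\rho_D$ and relate it to snow diagrams. In \S\ref{S: proof}, we prove Theorem~\ref{T: main} and Corollary~\ref{C: main}. In \S\ref{S: special}, we specialize to key and Rothe diagrams and prove Theorem~\ref{T: Horn}. In \S\ref{S: open}, we list what remains open.

\section{Background}\label{S: Background}

\subsection{Polynomials}
Let $s_i$ exchange $x_i$ and $x_{i+1}$. Put $\partial_if=(f-s_if)/(x_i-x_{i+1})$ and
\[
\opi_if:=\partial_i\big(x_i(1+\beta x_{i+1})f\big).
\]
The \definition{Grothendieck polynomials} of $S_n$ are determined by $\fG_{[n,\dots,1]}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ and $\fG_w=\partial_i((1+\beta x_{i+1})\fG_{ws_i})$ for $w(i)<w(i+1)$. The \definition{Lascoux polynomials} are determined by $\fL_\alpha=x^\alpha$ for weakly decreasing $\alpha$ and $\fL_\alpha=\opi_i\fL_{s_i\alpha}$ for $\alpha_i<\alpha_{i+1}$. We write $\widehat f$ for the coefficient of the highest power of $\beta$ in $f$. The \definition{tail lexicographic order} is the lexicographic order with $x_n>\cdots>x_1$.

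\subsection{Diagrams}
A \definition{diagram} is a set $D\subseteq[n]\times[m]$ of cells $(r,c)$, with row $1$ on top. Its column $c$ is the set $D_c\subseteq[n]$, and its row $r$ is the set $\Row_r(D)\subseteq[m]$. Its \definition{weight} is given by $\wt(D)_r=|\Row_r(D)|$. We write $C\leq D$ if for every $c$ there is a bijection $C_c\to D_c$ that weakly increases each element. Equivalently, $|C_c|=|D_c|$ and the minor of $U$ in rows $C_c$ and columns $D_c$ is non-zero for every $c$.

Suppose $(r,c'),(r',c)\in D$ with $r<r'$ and $c<c'$. If this always forces $(r,c)\in D$, then $D$ is \definition{northwest}. If it always forces $(r,c)\in D$ or $(r',c')\in D$, then $D$ is \definition{\%-avoiding}~\cite{RS}. The \definition{key diagram} and the \definition{Rothe diagram}
\[
D(\alpha)=\{(r,c):c\leq\alpha_r\},\qquad RD(w)=\{(r,w(r')):r<r',\ w(r)>w(r')\}
\]
are both northwest.

We recall the construction of Pan and Yu~\cite{PY}. Scan the rows upward. In each row, mark the rightmost cell whose column has no mark yet, if there is one. The marked cells are the \definition{dark clouds}, and they form the set $\dark(D)$. The \definition{snow diagram} $\snow(D)$ is obtained from $D$ by filling all empty positions above the dark clouds. Then $\rajcode(D):=\wt(\snow(D))$ and $\raj(D):=|\snow(D)|$.

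\subsection{Orthodontic moves}
Following~\cite{Mag,MSS}, set $\fG_\emptyset=1$ and define $\fG_D$ by two moves $D\mapsto D'$.
\begin{enumerate}
\item[(O1)] If $D_c=[a]$ with $a\geq 1$, erase the cells of column $c$. Then $\fG_D:=x_1\cdots x_a\,\fG_{D'}$.
\item[(O2)] If $\Row_i(D)\subsetneq\Row_{i+1}(D)$, swap these rows. Then $\fG_D:=\opi_i\fG_{D'}$.
\end{enumerate}

\begin{lemma}[cf.~\cite{RS}]\label{L: moves}
A \%-avoiding diagram $D$ can be emptied by these moves. Every sequence that does so uses exactly $\asc(D)$ swaps.
\end{lemma}
\begin{proof}
Both moves preserve \%-avoidance. Suppose $D\neq\emptyset$ and (O1) does not apply. The leftmost non-empty column contains some $i+1$ but not $i$. By \%-avoidance, $\Row_i(D)\subsetneq\Row_{i+1}(D)$, so (O2) applies. Move (O1) removes cells and preserves $\asc$, since $r'\in[a]$ and $r<r'$ imply $r\in[a]$. Move (O2) lowers $\asc$ by one.
\end{proof}

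For now we fix one such sequence for each $D$; Remark~\ref{R: independent} shows that the choice does not matter. Sorting the rows of $D(\alpha)$ gives $\fG_{D(\alpha)}=\fL_\alpha$. By~\cite[Theorem~1.1]{MSS}, Magyar's sequence of moves gives $\fG_{RD(w)}=\fG_w$. (That theorem is stated for $\beta=-1$, and rescaling the $x_i$ restores $\beta$.) In every monomial $x^\gamma\beta^j$ of $\fG_D$ we have $|\gamma|=|D|+j$.

\subsection{Polymatroids}
A \definition{polymatroid} on $[n]$ is a non-decreasing submodular function $f:2^{[n]}\to\NN$ with $f(\emptyset)=0$. Its \definition{bases} are the $\gamma\in\NN^n$ with $|\gamma|=f([n])$ and $\gamma(S)\leq f(S)$ for all $S$. Subspaces $W_1,\dots,W_n$ of a vector space define the polymatroid $S\mapsto\dim W_S$, where $W_S:=\sum_{t\in S}W_t$. We use three classical facts of Edmonds and Rado; see~\cite{Sch}.
\begin{enumerate}
\item[(P1)] For any ordering $t_1,\dots,t_n$ of $[n]$, there is a base $\gamma$ with $\gamma(S)=f(S)$ for all $S=\{t_1,\dots,t_i\}$.
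\item[(P2)] A vector $\gamma\in\NN^n$ is entrywise at least some base if and only if $\gamma([n]\setminus S)\geq f([n])-f(S)$ for all $S$.
\item[(P3)] Fix a spanning set of each $W_t$. One can choose $\gamma_t$ vectors from the $t$-th set for all $t$, linearly independent as a whole, if and only if $\gamma(S)\leq\dim W_S$ for all $S$.
\end{enumerate}

\section{The rank function of a diagram}\label{S: rank}

In this section $D\subseteq[n]\times[m]$ is any diagram. Work in the $\CC(u,b)$-vector space with basis $du_{tr}$, $db_{rc}$. Let $W_t$ be the span of $dy_{t1},\dots,dy_{tm}$, and let $\varpi$ be the projection that kills every $du_{tr}$. By definition,
\[
\rho_D(S)=\dim W_S,\qquad \theta_D(S)=\dim\varpi(W_S)=\sum_c\rank U_{S,D_c}.
\]
By the Jacobian criterion, $\rho_D(S)$ is the dimension of the projection of $Y_D$ to the rows in $S$. The function $\theta_D$ is the sum of the rank functions of the Schubert matroids of the columns. Its bases are the weights of the diagrams $C\leq D$, by~\cite{FMS}. Hence (P2) gives, for $|\gamma|=|D|+j$,
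\begin{equation}\label{EQ: lower}
\gamma\geq\wt(C)\text{ for some }C\leq D\quad\Longleftrightarrow\quad\gamma(S)\leq\theta_D(S)+j\text{ for all }S.
\end{equation}

\begin{lemma}\label{L: polymatroid}
Let $W_0:=W_{[n]}\cap\ker\varpi$. Then $\dim(W_S+W_0)=\theta_D(S)+\ex(D)$ for all $S\subseteq[n]$. For $0\leq j\leq\ex(D)$, the function $\rho^j_D$ is a polymatroid with $\rho_D^j([n])=|D|+j$.
\end{lemma}
\begin{proof}
Since $\theta_D([n])=|D|$, we have $\dim W_0=\ex(D)$, and the first claim follows. Let $K$ be a general subspace of codimension $j$ in $W_0$. As $\dim(W_S\cap W_0)=\rho_D(S)-\theta_D(S)$, we get $\dim(W_S\cap K)=\max\{0,\rho_D(S)-\theta_D(S)-j\}$. So $\rho^j_D(S)$ is the dimension of the image of $W_S$ modulo $K$. The value at $[n]$ is immediate.
\end{proof}

On final intervals, $\rho_D$ is computed by rooks.

\begin{defn}
Let $\nu_t$ be the largest number of non-attacking rooks that fit on the cells $(r,c)\in D$ with $r>t$ and $c\notin\Row_t(D)$. The \definition{rook code} of $D$ is given by $\rookcode(D)_t:=|\Row_t(D)|+\nu_t$.
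\end{defn}

\begin{lemma}\label{L: rook}
Let $y$ be a general point of $Y_D$, with rows $y_1,\dots,y_n$. The space
\[
L_t(y):=\langle y_{t+1},\dots,y_n\rangle+\CC^{\Row_t(D)}
\]
contains $y_t$, and
\[
\dim L_t(y)=\rookcode(D)_t=\rho_D(\{t,\dots,n\})-\rho_D(\{t+1,\dots,n\}).
\]
In particular, $\dim Y_D=|\rookcode(D)|$.
\end{lemma}
\begin{proof}
Let $b_r$ be row $r$ of $M_D$. Since $U$ is triangular and invertible, $y_{t+1},\dots,y_n$ and $b_{t+1},\dots,b_n$ have the same span. Modulo $\CC^{\Row_t(D)}$, its dimension is the rank of a matrix whose non-zero entries are distinct indeterminates. This rank is $\nu_t$. Next, $y_t=u_{tt}b_t+\sum_{r>t}u_{tr}b_r$, and the variables $u_{tr}$ and $b_{tc}$ do not occur in lower rows. So when the lower rows are fixed, $y_t$ ranges over a dense subset of $L_t(y)$.
\end{proof}

\begin{lemma}\label{L: snow}
If $D$ is northwest, then $\rookcode(D)=\rajcode(D)$.
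\end{lemma}
\begin{proof}
First we show that $\dark(D)$ is a largest rook placement in any northwest $D$. Let $(r,c)$ be the rightmost cell of the lowest non-empty row. Take a largest placement that omits $(r,c)$. If only one of its rooks attacks $(r,c)$, move that rook to $(r,c)$. Otherwise it has rooks $(r,c')$ and $(r',c)$ with $c'<c$ and $r'<r$. Then $(r',c')\in D$, and we replace these two rooks by $(r,c)$ and $(r',c')$. Now delete row $r$ and column $c$, and use induction.

Let $c_t$ be the largest element of $\Row_t(D)$, or $0$ if the row is empty. By the northwest property, the cells used to define $\nu_t$ form the northwest diagram $D'=\{(r,c)\in D:r>t,\ c>c_t\}$. Dark clouds are chosen from the bottom and from the right, so $\dark(D)\cap D'=\dark(D')$. Thus $\nu_t=|\dark(D)\cap D'|$, which is the number of cells that $\snow(D)$ adds to row $t$.
\end{proof}

\begin{rem}
The hypothesis is needed. The diagram $D=\{(1,2),(2,1),(2,2)\}$ is \%-avoiding, with $\topGro_D=x_1^2x_2^2$. Here $\rookcode(D)=(2,2)$ but $\rajcode(D)=(1,2)$.
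\end{rem}

For $\gamma\in\{0,\dots,m\}^n$, a \definition{$\gamma$-slice} is a product $\Lambda=\Lambda_1\times\cdots\times\Lambda_n\subseteq\CC^{n\times m}$, where $\Lambda_t\subseteq\CC^m$ is an affine subspace of codimension $\gamma_t$ that constrains row $t$.

\begin{defn}
The \definition{multidegree} of $Y_D$ is $\mdeg(Y_D):=\sum_{|\gamma|=\dim Y_D}d_\gamma x^\gamma$, where $d_\gamma$ is the number of points of $Y_D$ on a general $\gamma$-slice.
\end{defn}

Thus our exponents record dimensions rather than codimensions. The first claim of the next lemma is the affine form of a theorem of Castillo, Cid-Ruiz, Li, Monta\~no and Zhang~\cite{CCLMZ}.

\begin{lemma}\label{L: slice}
A general $\gamma$-slice meets $Y_D$ if and only if $\gamma(S)\leq\rho_D(S)$ for all $S$. The leading term of $\mdeg(Y_D)$ in the tail lexicographic order is $x^{\rookcode(D)}$, with coefficient $1$.
\end{lemma}
\begin{proof}
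A general $\gamma$-slice is a general level set of $|\gamma|$ linear forms, of which $\gamma_t$ are general forms in row $t$. It meets $Y_D$ exactly when these forms are algebraically independent on $Y_D$, that is, when their differentials are linearly independent. Now apply (P3).

So the exponents in $\mdeg(Y_D)$ are the bases of $\rho_D$. By (P1) and Lemma~\ref{L: rook}, the largest is $\gamma=\rookcode(D)$. Every point $y$ of $Y_D$ on a general $\gamma$-slice is a general point of $Y_D$, so $y_t\in L_t(y)\cap\Lambda_t$ for all $t$. Suppose $y_{t+1},\dots,y_n$ are determined by $\Lambda_{t+1},\dots,\Lambda_n$. Then so is $L_t(y)$. It has dimension $\gamma_t$, so the general subspace $\Lambda_t$ meets it in one point. By descending induction, $y$ is unique.
\end{proof}

\begin{exa}\label{E: main}
Let $w=3162745$ and $D=RD(w)$. We draw dark clouds as $\bullet$ and added cells as $\ast$.
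\[
D=\raisebox{0.95cm}{
\begin{ytableau}
\none[1] & \cdot & \cdot \\
\none[2] \\
\none[3] & \none & \cdot & \none & \cdot & \cdot \\
\none[4] \\
\none[5] & \none & \none & \none & \cdot & \cdot
\end{ytableau}}
\qquad\qquad
\snow(D)=\raisebox{0.95cm}{
\begin{ytableau}
\none[1] & \cdot & \bullet & \none & \ast & \ast \\
\none[2] & \none & \none & \none & \ast & \ast \\
\none[3] & \none & \cdot & \none & \bullet & \cdot \\
\none[4] & \none & \none & \none & \none & \ast \\
\none[5] & \none & \none & \none & \cdot & \bullet
\end{ytableau}}
\]
We have $\rookcode(D)=(4,2,3,1,2)$ and $\gap(D)=7+5-12=0$. So the leading coefficient of $\topGro_w$ is $1$, although $w$ is not inverse fireworks.

The rows $y_2,y_3$ can be any general pair in $\CC^{\{2,4,5\}}$, because their span contains a line in $\CC^{\{4,5\}}$ to serve as $\langle b_5\rangle$. Given them, $y_1$ is general in $\CC^{\{1,2,4,5\}}$, while $y_4$ and $y_5$ are general points of that line. Hence $\rho_D([i])=4,7,10,11,12$ for $i=1,\dots,5$. By Corollary~\ref{C: main}, the leading monomial of $\topGro_w$ for $x_1>x_2>\cdots$ is $x_1^4x_2^3x_3^3x_4x_5$. Since $\snow(D)$ has $\theta_{\snow(D)}([3])=9$, this monomial is not the weight of any $C\leq\snow(D)$.
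\end{exa}

\section{Proof of Theorem~\ref{T: main}}\label{S: proof}

Fix a \%-avoiding diagram $D$ and a sequence of moves that empties it. Let the swaps be at $i_1,\dots,i_\ell$, in order, so $\ell=\asc(D)$. Say column $c$ has $a_c$ cells and is erased after $j_c$ swaps, with $j_c=0$ for an empty column. Then $D_c=s_{i_1}\cdots s_{i_{j_c}}[a_c]$, and
\begin{equation}\label{EQ: word}
\fG_D=\omega_0\,\opi_{i_1}\big(\omega_1\,\opi_{i_2}(\cdots\opi_{i_\ell}(\omega_\ell)\cdots)\big),\qquad \omega_j:=\prod_{c:\ j_c=j}x_1\cdots x_{a_c}.
\end{equation}
Let $g_\gamma$ be the coefficient of $x^\gamma$ in $\fG_D|_{\beta=1}$. We start by building a variety that computes $g_\gamma$.

Let $F^0$ be the standard flag in $\CC^n$, and let $B$ be the group of invertible upper triangular matrices. The \definition{Bott--Samelson variety} $X$ consists of the sequences of complete flags $(F^0,F^1,\dots,F^\ell)$ with $F^j_a=F^{j-1}_a$ for $a\neq i_j$. It is a tower of $\ell$ $\PP^1$-bundles, and $B$ acts on it. Put $\cE_c:=F^{j_c}_{a_c}$, a vector bundle on $X$. Let $E$ be the total space of $\cE:=\bigoplus_c\cE_c$. Its fibers are spaces of $n\times m$ matrices, so we have a proper map $\phi:E\to\CC^{n\times m}$. At the point $o\in X$ with $F^j=s_{i_1}\cdots s_{i_j}F^0$, the fiber of $\cE$ is the space $\CC^D$ of matrices supported on $D$.

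\begin{lemma}\label{L: orbit}
The orbit $Bo$ is open and dense in $X$. A point of $Bo$ is determined by its subspaces $\cE_1,\dots,\cE_m$. We have $\phi(E)=Y_D$.
\end{lemma}
\begin{proof}
A matrix in $B$ preserves every $\CC^{D_c}$ exactly when its $(r,r')$ entry vanishes for each pair counted by $\asc(D)$. These matrices form a connected subgroup of codimension $\ell$, which contains the stabilizer of $o$. That stabilizer has codimension at most $\dim X=\ell$, so the two groups are equal. This proves the first two claims. The part of $E$ over $Bo$ maps onto $B\cdot\CC^D$, and $\phi$ is proper, which gives the third.
\end{proof}

Now fix $\gamma\in\{0,\dots,m\}^n$. Put $k_t=m-\gamma_t$ and $\PP=\prod_t\PP^{k_t}$. Let $H_t$ be the hyperplane bundle of the $t$-th factor. Repeat the construction of $X$ over $\PP$, starting from the bundle $\cV=H_1\oplus\cdots\oplus H_n$ with its flag $F^0_a=H_1\oplus\cdots\oplus H_a$. We obtain a tower
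\[
\cX=\cX_\ell\to\cdots\to\cX_1\to\cX_0=\PP
\]
of $\PP^1$-bundles, with subbundles $\cE_c\subseteq\cV$. Define
\[
\cQ:=\bigoplus_{c=1}^m\cV/\cE_c,\qquad
\cL:=\det\cE^*\otimes\bigotimes_tH_t^{\gamma_t}=\det\cQ\otimes\bigotimes_tH_t^{-k_t}.
\]
The space $\Psi=H^0(\PP,\cV)^m$ generates $\cQ$. Take a general $\psi\in\Psi$, and let $Z\subseteq\cX$ be the zero locus of the induced section of $\cQ$. It has two basic properties.
\begin{enumerate}
\item[(Z1)] By Bertini's theorem, $Z$ is empty or smooth of pure codimension $\rank\cQ$. It meets any fixed proper closed subset of $\cX$ in a nowhere dense subset of $Z$.
\item[(Z2)] Over the chart $\prod_t\mathbb{A}^{k_t}$ of $\PP$, the $H_t$ are trivial, and $\psi$ identifies the chart with a general $\gamma$-slice $\Lambda$. The part of $Z$ over this chart is $\phi^{-1}(\Lambda)$. It is dense in $Z$ by (Z1).
\end{enumerate}

The proof rests on four lemmas, established in the four subsections below.

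\begin{lemma}\label{L: Euler}
The degree of $\fG_D$ in each $x_t$ is at most $m$, and $g_\gamma=\chi(Z,\cL)$.
\end{lemma}

\begin{lemma}\label{L: vanishing}
We have $H^i(Z,\cL)=0$ for $i>0$.
\end{lemma}

\begin{lemma}\label{L: sections}
If $g_\gamma\neq0$, then $\gamma\geq\wt(C)$ for some $C\leq D$. Conversely, if such a $C$ exists and $Z\neq\emptyset$, then $H^0(Z,\cL)\neq0$.
\end{lemma}

\begin{lemma}\label{L: fiber}
A general fiber $\Phi$ of $\phi:E\to Y_D$ is smooth and irreducible of dimension $\gap(D)$, and $h^0(\Phi,\det\cE^*)\geq1+\gap(D)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T: main}]
If some $\gamma_t>m$, then $g_\gamma=0$ and the inequality for $S=\{t\}$ fails. Otherwise, Lemmas~\ref{L: Euler} and~\ref{L: vanishing} give
\begin{equation}\label{EQ: h0}
g_\gamma=h^0(Z,\cL)\geq0.
\end{equation}
By Lemma~\ref{L: sections}, $g_\gamma>0$ if and only if $Z\neq\emptyset$ and $\gamma\geq\wt(C)$ for some $C\leq D$. By (Z2) and Lemmas~\ref{L: orbit} and~\ref{L: slice}, the first condition says $\gamma(S)\leq\rho_D(S)$ for all $S$. By~\eqref{EQ: lower}, the second says $\gamma(S)\leq\theta_D(S)+j$ for all $S$. This proves (a).

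By (a) and Lemma~\ref{L: polymatroid}, the degree of $\topGro_D$ is $\rho_D([n])=\dim Y_D$. Let $|\gamma|=\dim Y_D$. Then $\Lambda$ meets $Y_D$ in $d_\gamma$ general points, so $\phi^{-1}(\Lambda)$ is a disjoint union of $d_\gamma$ general fibers. It is projective and dense in $Z$, hence equal to $Z$. On it, $\cL$ is $\det\cE^*$. The number $c_D:=h^0(\Phi,\det\cE^*)$ is the same for all general fibers by semicontinuity. Thus $g_\gamma=c_Dd_\gamma$. Together with Lemmas~\ref{L: slice} and~\ref{L: fiber}, this proves (b).

Lemma~\ref{L: fiber} also gives $c_D\geq1+\gap(D)\geq1$. If $\gap(D)=0$, then $\Phi$ is a reduced point and $c_D=1$. This proves (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C: main}]
By Theorem~\ref{T: main}(a) and Lemma~\ref{L: polymatroid}, the exponents of $[\beta^j]\fG_D$ are the bases of $\rho^j_D$ for $0\leq j\leq\ex(D)$, and there are none for larger $j$. The base from (P1) maximizes every partial sum $\gamma_{t_1}+\cdots+\gamma_{t_i}$. So its monomial is any other monomial of $[\beta^j]\fG_D$ times a product of ratios $x_{t_i}/x_{t_{i+1}}$. This proves (i).

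By Lemma~\ref{L: polymatroid}, the conditions of Theorem~\ref{T: main}(a) say that $(\ex(D)-j,\gamma)$ is a base of the polymatroid of $W_0,W_1,\dots,W_n$. This proves (ii).

For (iii), we may assume all $\gamma_t\leq m$. The condition~\eqref{EQ: lower} is a network flow problem: send each cell $(r,c)$ to a position $(t,c)$ with $t\leq r$, using each position at most once and row $t$ at most $\gamma_t$ times. For the other condition, form $\gamma_t$ linear combinations of $dy_{t1},\dots,dy_{tm}$ for each $t$, with indeterminate coefficients. By (P3), the inequalities $\gamma(S)\leq\rho_D(S)$ hold exactly when the resulting matrix has rank $|\gamma|$. Its entries are polynomials of degree at most $2$. Evaluate them at random integers in $[4nm]$ and compute the rank. The rank cannot go up, and by the Schwartz--Zippel lemma a full rank survives with probability at least $1/2$.
\end{proof}

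\begin{rem}\label{R: independent}
The polynomial $\fG_D$ does not depend on the sequence of moves. Indeed, the $\cE_c$ map $Z$ to a product of Grassmann bundles over $\PP$, and $\cL$ is pulled back along this map. By Lemma~\ref{L: orbit} and (Z1), the map is birational onto its image, and the image depends only on $D$ and $\psi$. So~\eqref{EQ: h0} can be computed on the normalization of that image.
\end{rem}

\subsection{Proof of Lemma~\ref{L: Euler}}
Set $\beta=1$ and substitute $x_t=1/(\xi_t-1)$. Then $x_i(1+x_{i+1})=x_ix_{i+1}\xi_{i+1}$ and $x_i-x_{i+1}=x_ix_{i+1}(\xi_{i+1}-\xi_i)$. Hence
\begin{equation}\label{EQ: Demazure}
\opi_if=\frac{\xi_{i+1}f-\xi_i\,s_if}{\xi_{i+1}-\xi_i}.
\end{equation}
This operator preserves $\mathbb{Z}[\xi_1,\dots,\xi_n]$. It is linear over polynomials symmetric in $\xi_i,\xi_{i+1}$, and it is then determined by $1\mapsto1$ and $\xi_{i+1}\mapsto\xi_i+\xi_{i+1}$.

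The product $x_1\cdots x_n$ commutes with each $\opi_i$. Dividing~\eqref{EQ: word} by its $m$-th power replaces the factor $x_1\cdots x_{a_c}$ of each column by $\prod_{t>a_c}(\xi_t-1)$. Therefore
\[
P(\xi):=(x_1\cdots x_n)^{-m}\fG_D=\sum_\delta g_\delta\prod_t(\xi_t-1)^{m-\delta_t}
\]
is a polynomial in $\xi$. In particular, $g_\delta=0$ unless all $\delta_t\leq m$.

Let $\xi^j_t$ be the class of $F^j_t/F^j_{t-1}$ in $K$-theory, and put $i=i_j$. The bundle $\cX_j\to\cX_{j-1}$ parametrizes lines in the rank two bundle $\mathcal{W}=F^{j-1}_{i+1}/F^{j-1}_{i-1}$. Its tautological line is $\xi_i^j$, with quotient $\xi^j_{i+1}$. A polynomial in $\xi^j$ that is symmetric in these two classes is the pullback of the same polynomial in $\xi^{j-1}$. The pushforward sends $1$ to $1$, and $\xi^j_{i+1}$ to $[\mathcal{W}]=\xi_i^{j-1}+\xi_{i+1}^{j-1}$. So it sends $f(\xi^j)$ to $(\opi_if)(\xi^{j-1})$ for every polynomial $f$. By the projection formula, $P([H_1],\dots,[H_n])$ is the pushforward to $\PP$ of
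\[
\prod_c\prod_{t>a_c}(\xi_t^{j_c}-1)=[\det\cQ]\cdot\sum_q(-1)^q\big[{\textstyle\bigwedge^q}\cQ^*\big]=[\det\cQ]\cdot[\cO_Z].
\]
The last equality is the Koszul resolution of $\cO_Z$.

It remains to extract a coefficient. On $\PP^k$ with hyperplane bundle $H$, the class $([H]-1)^q[H]^{-k}$ is zero for $q>k$. For $q\leq k$ it is the class of $\cO_{\PP^{k-q}}(q-k)$. Its Euler characteristic is thus $1$ if $q=k$ and $0$ otherwise. Multiplying by $\prod_t[H_t]^{-k_t}$ and taking Euler characteristics gives $g_\gamma=\chi(Z,\cL)$. \qed

\subsection{Proof of Lemma~\ref{L: vanishing}}
We write line bundles additively. Say an effective $\mathbb{Q}$-divisor on a smooth variety is \definition{klt} if its multiplier ideal is trivial. For a divisor $\Delta$ with local equations $\sigma$, the divisor $\tau\Delta$ is klt exactly when $|\sigma|^{-2\tau}$ is locally integrable~\cite[\S9.3.D]{Laz}. We use two standard theorems.
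\begin{itemize}
\item If $Z$ is smooth and projective, $\Gamma$ is klt, and $N$ is a line bundle with $N-\Gamma$ ample, then $H^i(Z,K_Z+N)=0$ for $i>0$ \cite[Theorem~9.4.8]{Laz}.
\item A klt divisor restricts to a klt divisor on a general fiber of a dominant morphism of smooth varieties \cite[Theorem~9.5.35]{Laz}.
\end{itemize}

We need an anticanonical divisor of $\cX$ over $\PP$. Let $\Sigma_j$ be the divisor where $F^j=F^{j-1}$. Let $\Theta^j_a$ be the zero locus of the determinant of the coordinate projection $F^j_a\to H_1\oplus\cdots\oplus H_a$. This determinant is non-zero where all the flags equal $F^0$. On $\cX_j$, define
\[
\Delta_j:=\Sigma_1+\cdots+\Sigma_j+\Theta^j_1+\cdots+\Theta^j_{n-1},
\]
and put $\Delta:=\Delta_\ell$. This is a relative form of the divisor used to Frobenius split Bott--Samelson varieties~\cite[Chapter~2]{BK}. Singularities of such divisors are studied in~\cite{KS}; we prove what we need directly.

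\begin{lemma}\label{L: boundary}
The class of $\Delta$ is $-K_{\cX/\PP}$, and $\tau\Delta$ is klt for $0<\tau<1$.
\end{lemma}
\begin{proof}
Write $\lambda^j_a=\det F^j_a$ and $i=i_j$. The relative tangent bundle of $\cX_j\to\cX_{j-1}$ is $\lambda^j_{i+1}+\lambda^j_{i-1}-2\lambda^j_i$. The divisor $\Sigma_j$ is the zero locus of $F^{j-1}_i/F^j_{i-1}\to F^j_{i+1}/F^j_i$, so its class is $\lambda^j_{i+1}+\lambda^j_{i-1}-\lambda^j_i-\lambda^{j-1}_i$. The relative tangent bundle is therefore $\Sigma_j+\lambda_i^{j-1}-\lambda_i^j$. Summing over $j$ gives
\[
-K_{\cX/\PP}=\sum_j\Sigma_j+\sum_a(\lambda^0_a-\lambda^\ell_a),
\]
and $\lambda^0_a-\lambda^\ell_a$ is the class of $\Theta^\ell_a$.

We show that $\tau\Delta_j$ is klt by induction on $j$, starting from $\Delta_0=0$. Over a small open set of $\cX_{j-1}$, choose a frame $v_1,\dots,v_n$ adapted to $F^{j-1}$. The fiber of $\cX_j$ has coordinates $[z_0:z_1]$, with $F^j_i=F^{j-1}_{i-1}+\langle z_0v_i+z_1v_{i+1}\rangle$. Then $\Sigma_j$ has equation $z_1$. The divisor $\Theta^j_i$ has equation $z_0f+z_1g$, where $f$ is an equation of $\Theta_i^{j-1}$ and $g$ is a regular function on the base. The other terms of $\Delta_j$ are pulled back. So $\Delta_j$ has equation $z_1(z_0f+z_1g)h$, where $fh$ is an equation of $\Delta_{j-1}$.

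Integrate over a fiber with $fh\neq0$, using the Fubini--Study metric and $z=z_0/z_1$. We get
\[
|fh|^{-2\tau}\int_\CC|z+\eta|^{-2\tau}\,\mu(z)\,dA(z),\qquad\text{where }\eta=g/f\text{ and }\mu(z)=(1+|z|^2)^{2\tau-2}.
\]
Where $|z+\eta|\geq|z|$, the integrand is at most $|z|^{-2\tau}\mu(z)$. Elsewhere it is at most $|z+\eta|^{-2\tau}\mu(z+\eta)$, since $\mu$ decreases with $|z|$. So the integral is at most $2\int_\CC|z|^{-2\tau}\mu(z)\,dA$. This bound is independent of $\eta$, and it is finite because $\tau<1$. By induction $|fh|^{-2\tau}$ is locally integrable, and Fubini's theorem finishes the step.
\end{proof}

We may assume $Z\neq\emptyset$. Put $H=\sum_tH_t$, which is ample on $\PP$. By adjunction and Lemma~\ref{L: boundary},
\[
K_Z=\Big(-\Delta-\sum_t(k_t+1)H_t+\det\cQ\Big)\Big|_Z,\qquad\text{so}\qquad \cL|_Z=K_Z+(\Delta+H)|_Z.
\]
Each $\Sigma_j$ has degree one on the fibers of $\cX_j\to\cX_{j-1}$. Hence $A=\sum_j\epsilon_j\Sigma_j$ makes $H+A$ ample on $\cX$ for suitable rational numbers $\frac12>\epsilon_1\gg\cdots\gg\epsilon_\ell>0$. Choose a rational $\tau\in(\frac12,1)$ so close to $1$ that $H+A+(1-\tau)\Delta$ is still ample. Put $\Gamma:=\tau\Delta-A$. Then $0\leq\Gamma\leq\tau\Delta$, so $\Gamma$ is klt. Also $\Delta+H-\Gamma$ is ample.

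The universal zero locus in $\cX\times\Psi$ is a vector bundle over $\cX$, since $\Psi$ generates $\cQ$. The pullback of $\Gamma$ to it is therefore klt. As $Z$ is a general fiber of its projection to $\Psi$, the divisor $\Gamma|_Z$ is klt. The vanishing theorem, applied on each component of $Z$ with $N=(\Delta+H)|_Z$, proves Lemma~\ref{L: vanishing}. \qed

\subsection{Proof of Lemma~\ref{L: sections}}
We prove the first claim by induction on the number of moves. It is clear for the empty diagram and is preserved by (O1). Suppose $D'$ is obtained from $D$ by swapping rows $i$ and $i+1$. If $x^\gamma$ appears in $\fG_D$, then it appears in $\opi_ix^\delta$ for some monomial $x^\delta$ of $\fG_{D'}$. By induction, $\delta\geq\wt(C)$ for some $C\leq D'$. Since $D'\leq D$, we have $C\leq D$.

Let $p$ and $q$ be the sizes of rows $i$ and $i+1$ of $C$, and put $\mu=\min\{p,q\}$. The operator $\opi_i$ commutes with multiplication by $x_ix_{i+1}$ and by the other variables, and it does not lower degrees. Hence $\gamma_t=\delta_t$ for $t\neq i,i+1$, and
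\[
\gamma_i\geq\mu,\qquad\gamma_{i+1}\geq\mu,\qquad\gamma_i+\gamma_{i+1}\geq p+q.
\]

If a column $C_c$ contains exactly one of $i$ and $i+1$, we may replace it by the other and keep $C\leq D$. This is clear when we replace $i+1$ by $i$. In the other direction, the only obstacle is that the bijection $C_c\to D_c$ sends $i$ to $i$. But then $i+1\in D_c$, and it is the image of some $t<i$. We send $t$ to $i$ and $i+1$ to $i+1$ instead.

At most $\mu$ columns of $C$ contain both $i$ and $i+1$. So these replacements produce all pairs of row sizes $p',q'\geq\mu$ with $p'+q'=p+q$. One such pair has $p'\leq\gamma_i$ and $q'\leq\gamma_{i+1}$. This proves the first claim.

Conversely, let $C\leq D$ and $\gamma\geq\wt(C)$. The Pl\"ucker coordinate of $\cE_c$ indexed by $C_c$ is a section of $\det\cE_c^*\otimes\bigotimes_{t\in C_c}H_t$. Over the chart of (Z2), its value at $go$ with $g\in B$ is, up to a unit, the minor of $g$ in rows $C_c$ and columns $D_c$. So it is not identically zero. Multiply these $m$ sections together, and then by a non-zero section of $\bigotimes_tH_t^{\gamma_t-\wt(C)_t}$. The result is a non-zero section of $\cL$ on $\cX$. By (Z1), it does not vanish identically on $Z$. \qed

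\subsection{Proof of Lemma~\ref{L: fiber}}
We have $\dim E=|D|+\asc(D)$, and $\dim Y_D=|\rookcode(D)|$ by Lemma~\ref{L: rook}. By generic smoothness, $\Phi=\phi^{-1}(y)$ is smooth of pure dimension $\gap(D)$. View it as a subvariety of $X$. The part of $E$ over $X\setminus Bo$ has smaller dimension than $E$, so $\Phi\cap Bo$ is dense in $\Phi$. Moreover,
\[
\Phi\cap Bo=\{g^{-1}o:\ g\in B,\ gy\in\CC^D\}.
\]
The condition $gy\in\CC^D$ is linear in $g$, so this set is irreducible. Hence $\Phi$ is irreducible.

The bundle $\det\cE^*$ is the pullback of a very ample bundle on a product of Grassmannians. By Lemma~\ref{L: orbit}, the map to this product is injective on $\Phi\cap Bo$. So the sections of $\det\cE^*$ map $\Phi$ onto a projective variety of dimension $\gap(D)$. They must span a space of dimension at least $1+\gap(D)$. \qed

\section{Key diagrams and Rothe diagrams}\label{S: special}

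\subsection{Leading terms}
Theorem~\ref{T: main}(b) and Lemma~\ref{L: snow} extend Theorem~\ref{T: known}(A) to all northwest diagrams. Proportionality now has a geometric reason.

\begin{cor}\label{C: proportional}
Let $D'\subseteq D$ be \%-avoiding diagrams. Then $\topGro_{D'}$ and $\topGro_D$ are proportional if and only if $|\rookcode(D')|=|\rookcode(D)|$.
\end{cor}
\begin{proof}
The irreducible varieties $Y_{D'}\subseteq Y_D$ are equal if their dimensions agree. Otherwise the two polynomials have different degrees.
\end{proof}

Pan and Yu show by a direct argument on diagrams that each rajcode class has a snowy member that is entrywise smallest~\cite[\S4.2]{PY}. With this, Corollary~\ref{C: proportional} recovers Theorem~\ref{T: known}(B) for Lascoux polynomials. The sufficient condition in Theorem~\ref{T: known}(C) becomes an exact criterion. Write $\raj(\alpha)$ and $\raj(w)$ for $\raj(D(\alpha))$ and $\raj(RD(w))$, and let $\inv(w)=|RD(w)|$.

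\begin{cor}\label{C: monic}
Use the tail lexicographic order.
\begin{enumerate}
\item The leading coefficient of $\topLas_\alpha$ is $1$ if and only if $\raj(\alpha)-|\alpha|$ equals the number of pairs $r<r'$ with $\alpha_r<\alpha_{r'}$.
\item The leading coefficient of $\topGro_w$ is $1$ if and only if $\raj(w)-\inv(w)$ equals the number of pairs $r<r'$ such that $w(r)<w(r'')<w(r')$ for some $r''>r'$.
\end{enumerate}
\end{cor}
\begin{proof}
In each case the pairs are those counted by $\asc$. Apply Theorem~\ref{T: main}(c) and Lemma~\ref{L: snow}.
\end{proof}

\begin{exa}
For $\alpha=(0,0,1,1)$ we have $\gap(D(\alpha))=2+4-4=2$ and $\topLas_\alpha=3x_1x_2x_3x_4$. For $w=1342$ we have $\gap(RD(w))=2+2-3=1$ and $\topGro_w=2x_1x_2x_3$. Both attain the bound in Theorem~\ref{T: main}(c).
\end{exa}

\begin{rem}
Yu~\cite{Yu} showed that the exponents of $\topLas_\alpha$ are the bases of $\theta_{\snow(D(\alpha))}$. Thus $\rho_{D(\alpha)}=\theta_{\snow(D(\alpha))}$, and for Lascoux polynomials all the inequalities of Theorem~\ref{T: main}(a) can be read from the snow diagram. By Example~\ref{E: main}, this fails for Rothe diagrams.
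\end{rem}

\subsection{Proof of Theorem~\ref{T: Horn}}
Assume $d,e\geq1$. A Schubert class of $\Gr(d,d+e)$ is indexed by a $d$-subset $J\subseteq[d+e]$. Put $m_i(J)=|[i]\setminus J|$. The class is represented by the variety of subspaces $F$ with
\begin{equation}\label{EQ: Schubert}
\dim\big((V_i+F)/F\big)\leq m_i(J)\qquad\text{for all }i\in[d+e],
\end{equation}
where $V_\bullet$ is a complete flag. Let $v_J\in S_{d+2e}$ be the permutation with
\[
v_J(d+2e+1-i)=d+2e+1-i-m_i(J)\qquad\text{for }i\in[d+e],
\]
and with its first $e$ values increasing. Its last $d+e$ values also increase. The diagram $RD(v_J)$ has $e$ empty columns from the first $e$ values. It has one further column for each $i\in[d+e]$, consisting of the last $m_i(J)$ elements of $[e]$.

Let $J_1,\dots,J_p$ index the given classes. Put
\[
N=p(d+2e),\qquad a=d+pe,\qquad k=a+e.
\]
Let $v\in S_N$ be the block sum $v_{J_1}\oplus\cdots\oplus v_{J_p}$, and define
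\[
w:=[\,1,\dots,k,\quad k+N+1,\dots,k+N+a,\quad k+v(1),\dots,k+v(N)\,].
\]
The diagram $D=RD(w)$ has $N$ non-empty columns. Each consists of the rows $k+1,\dots,k+a$ together with a shifted column of one $RD(v_{J_q})$. Different blocks $q$ use disjoint sets of shifted rows. We show that each of (1), (2) and (3) is equivalent to
\begin{equation}\label{EQ: dominant}
\rho_D([k])=kN.
\end{equation}

Each row of $UM_D$ has at most $N$ non-zero entries. So Corollary~\ref{C: main}(i) with $j=\ex(D)$ shows that (3) is equivalent to~\eqref{EQ: dominant}. Next, let $x^\gamma=(x_1\cdots x_k)^N$. Every column of $D$ has at most $k$ cells, so pushing them to the top gives $C\leq D$ with $\wt(C)\leq\gamma$. The inequalities $\gamma(S)\leq\rho_D(S)$ hold exactly when the $kN$ non-zero entries in the first $k$ rows are algebraically independent. So (2) is equivalent to~\eqref{EQ: dominant} by Theorem~\ref{T: main}(a) and~\eqref{EQ: lower}.

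For $r>k$, let $u_r\in\CC^k$ consist of the first $k$ entries of column $r$ of $U$. These are arbitrary vectors. The top $k$ entries of column $c$ of $UM_D$ form an arbitrary vector in the span of the $u_r$ with $r\in D_c$. For general $U$, the vectors $u_{k+1},\dots,u_{k+a}$ span a general $a$-dimensional subspace $F'\subseteq\CC^k$. The first $e$ shifted rows of block $q$, taken from last to first, give a general complete flag $G^q_\bullet$ in $\CC^k/F'$.

Consider the tuples of $N$ vectors in $\CC^k$ that, for some $F'$ and $G^1_\bullet,\dots,G^p_\bullet$, consist of
\begin{itemize}
\item $pe$ vectors in $F'$, and
\item vectors $z^q_i$, for $q\in[p]$ and $i\in[d+e]$, whose images modulo $F'$ lie in $G^q_{m_i(J_q)}$.
\end{itemize}
They form the image of a vector bundle over an irreducible projective variety, and this image is closed. It is therefore the closure of the projection of $Y_D$ to the first $k$ rows. So~\eqref{EQ: dominant} holds exactly when a general tuple has this form.

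Take a general tuple and pass to the quotient by its first $pe$ vectors. The quotient has dimension $d+e$, and choosing $F'$ amounts to choosing a point $F\in\Gr(d,d+e)$. The images of $z^q_1,\dots,z^q_{d+e}$ define $p$ general flags $V^q_\bullet$. A suitable $G^q_\bullet$ exists if and only if~\eqref{EQ: Schubert} holds for $V^q_\bullet$ and $J_q$. Indeed, the condition is clearly necessary, and if it holds then any complete flag refining the chain $(V^q_i+F)/F$ will do. Thus~\eqref{EQ: dominant} says that $p$ Schubert varieties in general position have a common point. By Kleiman's transversality theorem~\cite{Kle}, this is equivalent to (1). \qed

\section{Open problems and future directions}\label{S: open}

Taking $p=3$ in Theorem~\ref{T: Horn}, the positivity of any Littlewood--Richardson coefficient is decided by one monomial of one Grothendieck polynomial. Littlewood--Richardson positivity can be decided in polynomial time~\cite{MNS}, by means of the saturation theorem of Knutson and Tao~\cite{KT}. The support problem for Schubert polynomials is also solvable in polynomial time~\cite{ARY}. Our test uses randomness, like the test of Pak and Robichaux~\cite{PR} for Schubert structure constants, and we could not remove it.

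\begin{prob}
Find a combinatorial rule, or a deterministic polynomial-time algorithm, for $\rho_{RD(w)}(S)$.
\end{prob}

The case $S=[k]$ is already of interest. It governs the orders with $x_1>x_2>\cdots$, for which a rule is conjectured in~\cite{DMS}. We have not compared that rule with Corollary~\ref{C: main}. By Theorem~\ref{T: Horn}, any correct rule for these orders decides Littlewood--Richardson positivity.

We identified $c_D$ as the dimension of a space of sections, and decided when it equals $1$.

\begin{prob}
Give a combinatorial formula for $c_D$.
\end{prob}

Nguyen-Dang and Wang~\cite{NW} prove that homogenized Grothendieck and Lascoux polynomials are Lorentzian after normalization. Corollary~\ref{C: main}(ii) extends only the statement about supports.

\begin{prob}
Is the normalized homogenization of $\fG_D$ Lorentzian for every \%-avoiding $D$?
\end{prob}

\begin{thebibliography}{CCLMZ}

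\bibitem[ARY]{ARY} A.~Adve, C.~Robichaux and A.~Yong, \emph{An efficient algorithm for deciding vanishing of Schubert polynomial coefficients}, Adv. Math. 383 (2021).

\bibitem[AGM]{AGM} D.~Anderson, S.~Griffeth and E.~Miller, \emph{Positivity and Kleiman transversality in equivariant $K$-theory of homogeneous spaces}, J. Eur. Math. Soc. 13 (2011).

\bibitem[Bri]{Bri} M.~Brion, \emph{Positivity in the Grothendieck group of complex flag varieties}, J. Algebra 258 (2002).

\bibitem[BK]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[CCLMZ]{CCLMZ} F.~Castillo, Y.~Cid-Ruiz, B.~Li, J.~Monta\~no and N.~Zhang, \emph{When are multidegrees positive?}, Adv. Math. 374 (2020).

\bibitem[CS]{CS} J.~C.-A.~Chou and L.~Setiabrata, \emph{Newton polytopes of fireworks Grothendieck polynomials}, preprint, 2025.

\bibitem[Cid]{Cid} Y.~Cid-Ruiz, \emph{On the support of double Grothendieck polynomials}, arXiv:2609.30675.

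\bibitem[DMS]{DMS} M.~Dreyer, K.~M\'esz\'aros and A.~St.~Dizier, \emph{On the degree of Grothendieck polynomials}, Algebr. Comb. 7 (2024).

\bibitem[FMS]{FMS} A.~Fink, K.~M\'esz\'aros and A.~St.~Dizier, \emph{Schubert polynomials as integer point transforms of generalized permutahedra}, Adv. Math. 332 (2018), 465--475.

\bibitem[Haf]{Haf} E.~S.~Hafner, \emph{Supports of Castelnuovo--Mumford polynomials}, arXiv:2602.02448.

\bibitem[HMSS]{HMSS} E.~S.~Hafner, K.~M\'esz\'aros, L.~Setiabrata and A.~St.~Dizier, \emph{M-convexity of vexillary Grothendieck polynomials via bubbling}, SIAM J. Discrete Math. 38 (2024).

\bibitem[Kle]{Kle} S.~L.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974).

\bibitem[KT]{KT} A.~Knutson and T.~Tao, \emph{The honeycomb model of $GL_n(\CC)$ tensor products I: Proof of the saturation conjecture}, J. Amer. Math. Soc. 12 (1999).

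\bibitem[KS]{KS} S.~Kumar and K.~Schwede, \emph{Richardson varieties have Kawamata log terminal singularities}, Int. Math. Res. Not. (2014).

\bibitem[Las]{Las} A.~Lascoux, \emph{Schubert \& Grothendieck: un bilan bid\'ecennal}, S\'em. Lothar. Combin. 50 (2003/04).

\bibitem[LS]{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Structure de Hopf de l'anneau de cohomologie et de l'anneau de Grothendieck d'une vari\'et\'e de drapeaux}, C. R. Acad. Sci. Paris 295 (1982).

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Mag]{Mag} P.~Magyar, \emph{Schubert polynomials and Bott--Samelson varieties}, Comment. Math. Helv. 73 (1998).

\bibitem[MSS]{MSS} K.~M\'esz\'aros, L.~Setiabrata and A.~St.~Dizier, \emph{An orthodontia formula for Grothendieck polynomials}, Trans. Amer. Math. Soc. 375 (2022); arXiv:2011.13855.

\bibitem[MNS]{MNS} K.~D.~Mulmuley, H.~Narayanan and M.~Sohoni, \emph{Geometric complexity theory III: on deciding nonvanishing of a Littlewood--Richardson coefficient}, J. Algebraic Combin. 36 (2012).

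\bibitem[NW]{NW} K.-H.~Nguyen-Dang and Z.~Wang, \emph{Chern flow and Chern moment algebras}, arXiv:2609.02850.

\bibitem[PR]{PR} I.~Pak and C.~Robichaux, \emph{Vanishing of Schubert coefficients in probabilistic polynomial time}, arXiv:2509.16467.

\bibitem[PY]{PY} J.~Pan and T.~Yu, \emph{Top-degree components of Grothendieck and Lascoux polynomials}, Algebr. Comb. 7 (2024), 109--135; arXiv:2302.03643.

\bibitem[PSW]{PSW} O.~Pechenik, D.~E.~Speyer and A.~Weigandt, \emph{Castelnuovo--Mumford regularity of matrix Schubert varieties}, Selecta Math. 30 (2024).

\bibitem[RS]{RS} V.~Reiner and M.~Shimozono, \emph{Percentage-avoiding, northwest shapes and peelable tableaux}, J. Combin. Theory Ser. A 82 (1998).

\bibitem[Sch]{Sch} A.~Schrijver, \emph{Combinatorial optimization: polyhedra and efficiency}, Springer, 2003.

\bibitem[Yu]{Yu} T.~Yu, \emph{Connection between Schubert polynomials and top Lascoux polynomials}, arXiv:2306.04159.

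\end{thebibliography}

\end{document}
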